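# Hard to Master, Easy to Approximate: Optimal and Near-Optimal Strategies in Parity Games with Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinert and Zimmermann proved that playing parity games with costs optimally is PSPACE-complete and requires exponential memory. We strengthen both results. Consider games with $n$ vertices, $d$ odd colors and binary costs. We give an approximation scheme for the optimal cost that runs in polynomial time relative to ordinary parity games, and needs no oracle for finitary parity games. We solve the exact problem simultaneously in polynomial space and in time $n^{O(d)}$ plus a polynomial in the input length. We also determine the tradeoff between memory and quality: for fixed $d$, playing within a factor $1+\varepsilon$ of the optimum takes $\Theta(\min\{n,1/\varepsilon\}^{d-1})$ memory states in the worst case, including for $\varepsilon=0$. Neither algorithm can be made fixed-parameter tractable unless FPT = AW[∗].

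## 1. Setting and results

A *game* is a finite directed graph $(V,E)$ without dead ends, with a partition $V=V_0\cup V_1$ between Player 0 (she) and Player 1 (he). It has an initial vertex $v_I$, a coloring $\Omega:V\to\mathbb N$, and costs $w:E\to\mathbb N$ written in binary. It is *finitary* if all costs equal 1. We write $n=|V|$, $W$ for the largest cost, and $L$ for the input length. Throughout, $d\ge2$ is an upper bound on the number of odd colors.

An occurrence of an odd color in a play is a *request*. It is *answered* by the first later occurrence of a larger even color, and is *pending* until then. Its *response cost* is the cost of the path from the request to its answer, or $\infty$ if there is no answer. Positions of even color have response cost 0. The *parity condition* says that only finitely many requests are unanswered.

The cost of a play is the limit superior of its response costs. The cost of a strategy of Player 0 is the supremum of the costs of its plays from $v_I$. Let $\mathrm{val}\in\mathbb N\cup\{\infty\}$ be the least cost of a strategy. The *threshold problem* asks, given a game and $b\in\mathbb N$, whether $\mathrm{val}\le b$.

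As in [11], a finite-memory strategy updates its memory state on every edge, and chooses moves from the current vertex and memory state.

### Best previous results

Weinert and Zimmermann [11] proved the following.

- The threshold problem is PSPACE-complete, both for finitary games and for binary costs.
- If a strategy of cost $b$ exists, then $(b+2)^d$ memory states suffice. Some games require $2^{d-1}$ states for optimal play.
- In one family of games, memory can be traded gradually for quality.

Their construction tracks up to $(b+2)^d$ counter values. With binary costs, this is exponential in the input length even for fixed $d$.

For unit costs, Bruyère, Hautem and Randour [1] showed that the threshold problem is polynomial when $b$ or the number of colors is fixed. Their comparison with window parity games also gives a polynomial-time $O(d)$-factor approximation. If negative costs are allowed, the threshold problem becomes EXPTIME-complete [10]. I know of no better approximation ratio or memory bounds for the model of [11].

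### New results

A *parity oracle* returns the winning regions and positional winning strategies of an ordinary parity game.

**Theorem 1 (approximation).** For every integer $h\ge1$, Player 0 has a strategy of cost at most $(1+1/h)\,\mathrm{val}$ with at most
$$S(d,h)=1+d\binom{d+2h+1}{d-1}\le 1+d^{2h+3}$$
memory states. Such a strategy, and a number between $\mathrm{val}$ and $(1+1/h)\,\mathrm{val}$, can be computed with a parity oracle in time polynomial in $L$ and $S(d,h)$. No oracle is needed if the game has no cycle of cost zero.

Thus finitary games, for which the exact problem is PSPACE-hard, have a polynomial-time approximation scheme. The memory bound depends on neither $n$ nor the costs.

In general, parity games must be solved: when all costs are zero, any approximation decides a parity game. With the algorithm of [2], Theorem 1 is a quasi-polynomial scheme for all games. With the polynomial-time parity algorithm in the recent preprint [4, Theorem 1], which refines work of OpenAI, it is a polynomial-time scheme for all games. None of our proofs uses that preprint.

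**Theorem 2 (exact solution).**

(a) Player 0 has an optimal strategy with at most $2\bigl(1+\frac{4n}{d-1}\bigr)^{d-1}$ memory states, whatever the costs.

(b) One algorithm decides the threshold problem in space $L^{O(1)}$ and time $n^{O(d)}+L^{O(1)}$.

Part (b) contains the PSPACE upper bound of [11], with a different proof. It also puts the problem with binary costs in P for every fixed $d$.

For $n\ge d\ge2$ and $h\in\{1,2,\dots,\infty\}$, let $M(n,d,h)$ be the least number of memory states that suffices to achieve cost at most $(1+1/h)\,\mathrm{val}$ in every game with at most $n$ vertices and at most $d$ odd colors. The case $h=\infty$ is optimal play.

**Theorem 3 (tight memory bounds).** Let $\mu=\min\{n,h\}$.

(a) For every fixed $d$, $\;M(n,d,h)=\Theta(\mu^{d-1})$.

(b) For $\mu\ge24$, $\;\log M(n,d,h)=\Theta\bigl(\log\binom{d+\mu}{d}\bigr)$, with absolute constants.

The lower bounds hold for finitary games.

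For optimal play with fixed $d$, this replaces the bounds $2^{d-1}$ and $(b+2)^d$ by $\Theta(n^{d-1})$.

**Theorem 4 (hardness).** For finitary games, the threshold problem is AW[∗]-hard when parameterized by $d$, and also when parameterized by $b$. Unless FPT = AW[∗], no algorithm approximates $\mathrm{val}$ within $1+1/h$ in time $f(h)L^{O(1)}$ with $f$ computable.

The assumption FPT ≠ AW[∗] follows from FPT ≠ W[1].

### Method and credit

The construction of [11] runs one counter for each odd color. We use a single clock. When a new largest request arrives, Player 0 declares an upper bound on the clock, the declaration is recorded, and the clock is reset. She can play the resulting game *without reading the clock*. Rounding the declarations gives Theorem 1. Counting the declarations she actually makes gives Theorem 2(a).

Several ingredients are borrowed. Tracking only the relevant requests is from [11], whose gadgets also inspire our lower bounds. Lemma 5 adapts the iteration of [3, 5]. Lemma 6 is related to the positionality results of [5] and uses a Dijkstra-type sweep as in [8]. Cutting time into blocks is reminiscent of the alternating-color technique of [9].

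We use positional determinacy of parity games. We also use that Zielonka's algorithm [12] solves parity games with $N$ vertices and $O(d)$ odd colors in polynomial space and time $N^{O(d)}$.

## 2. Removing the limit superior

The *age* of a request is the cost incurred since it was made. It is defined up to and including the position of the answer. Let $\mathrm{Dir}(b)$ be the set of plays that satisfy the parity condition and in which no age ever exceeds $b$. This set is closed under taking suffixes, and a play with a suffix in $\mathrm{Dir}(b)$ has cost at most $b$.

A *subarena* is an induced subgraph without dead ends. A *controller* is a finite-memory strategy whose initial memory state may depend on the starting vertex.

**Lemma 5.** Let $b\le B$. Suppose that for each subarena $H$ we can obtain a vertex set $X$ and a controller with at most $S$ states such that

1. the controller wins $\mathrm{Dir}(B)$ in $H$ from every vertex of $X$, and
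2. $X$ contains every vertex from which Player 0 wins $\mathrm{Dir}(b)$ in $H$.

Using at most $n$ such pairs and polynomial additional time, we can either conclude that $\mathrm{val}>b$ or construct a strategy of cost at most $B$ with at most $S$ states.

*Proof.* First enlarge $X$ to all vertices that the controller can reach from $X$. For each new vertex, use as initial state some state with which that vertex is reached. By suffix closure, property 1 persists. Plays of the controller in $H$ now stay in $X$.

Let $H_1$ be the whole graph. Given $H_i$, obtain $X_i$ as above. Let $Y_i$ be the Player 0 attractor of $X_i$ in $H_i$, that is, the set from which she can force a visit to $X_i$. Put $H_{i+1}=H_i\setminus Y_i$. Stop when $H_i$ or $X_i$ is empty.

On $Y_i\setminus X_i$, Player 0 uses a positional attractor strategy. On $X_i$ she uses the $i$-th controller, initialized whenever $X_i$ is entered. The current vertex determines $i$, so all controllers can share the same $S$ states. Along a consistent play, the index $i$ never increases. The play therefore eventually stays in one $X_i$ and has a suffix in $\mathrm{Dir}(B)$. This settles the case $v_I\in\bigcup_i Y_i$.

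Otherwise $v_I$ lies in the last subarena $H$. Player 0 cannot leave $H$, and she wins $\mathrm{Dir}(b)$ from none of its vertices. Since $\mathrm{Dir}(b)$ is $\omega$-regular, Player 1 wins from all of them. He follows a winning strategy in $H$, and restarts whenever a request made since the last restart exceeds age $b$. If he restarts infinitely often, the play has cost greater than $b$. If not, the play violates the parity condition and has cost $\infty$. ∎

When $B=b$, each $X_i$ is exactly the winning region of $\mathrm{Dir}(b)$ in $H_i$. These regions alone therefore suffice to decide whether $\mathrm{val}\le b$.

## 3. Deadline games

A *deadline game* is a game graph with owners, colors and costs, together with:

- an integer deadline $\delta(u)\ge-1$ for each vertex $u$;
- a set $R$ of *reset vertices*, where each $r\in R$ has a single outgoing edge, of cost 0, to a vertex $r^+$.

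A play starts from a vertex and a clock value $x\in\mathbb N$. Each edge adds its cost to the clock, and leaving a reset vertex sets the clock to 0. Player 0 wins if both of the following hold:

- at each visited vertex $u$, the clock is at most $\delta(u)$;
- the play visits $R$ infinitely often or satisfies the parity condition.

A *sink* is a non-reset vertex of color 0 whose only edge is a loop of cost 0.

A smaller clock value can only help Player 0. Define the *slack* $s(u)$ as the largest $x$ such that she wins from $(u,x)$, or $-1$ if there is none.

**Lemma 6.** Player 0 has a strategy that depends only on the current vertex and wins from every $(u,x)$ with $x\le s(u)$. The slacks and this strategy can be computed in polynomial time with a parity oracle. The oracle is only applied to games with the given colors and two further colors. It is not needed if every cycle of cost zero meets $R$ or is the loop of a sink.

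*Proof.* **The case $R=\emptyset$.** For $\theta\in\mathbb N$, define a parity game $P_\theta$ on the same graph with two stopping rules.

- Player 0 loses on reaching a vertex $u$ with $\delta(u)<\theta$.
- Taking an edge $(u,u')$ of positive cost ends the play. Player 0 then wins exactly when $s(u')\ge\theta+w(u,u')$.

Two absorbing vertices implement these rules. The game $P_\theta$ describes the play while the clock equals $\theta$. Hence Player 0 wins $P_\theta$ from $u$ if and only if $s(u)\ge\theta$.

For each $\theta$, fix a positional strategy that wins $P_\theta$ from her whole winning region. At a vertex $u$ with $s(u)\ge0$, let her play as in $P_{s(u)}$. Every consistent move from a vertex of nonnegative slack, by either player, satisfies
$$s(u')\ge s(u)+w(u,u').$$
So the inequalities $x\le s(u)\le\delta(u)$ are maintained. The slack is nondecreasing along the play and eventually equals some constant $\theta$. From then on, all edges have cost 0 and the play follows the winning strategy of $P_\theta$. It therefore satisfies the parity condition.

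To compute the slacks, call $\theta\ge0$ *critical* if $\theta=\delta(u)$ for some vertex, or $\theta=s(u')-w(u,u')$ for some edge of positive cost. Each vertex and edge contributes at most one critical number. If $\theta$ is not critical, then $P_\theta=P_{\theta+1}$, so no vertex has slack $\theta$.

Process the critical numbers in decreasing order, starting with $\max\delta$. When $\theta$ is next, all slacks greater than $\theta$ are already known. Thus $\theta$ can be found as the largest unprocessed nonnegative number of the form $\delta(u)$, or $s(u')-w(u,u')$ with $s(u')$ known. The game $P_\theta$ depends only on the slacks greater than $\theta$, and solving it identifies the vertices of slack $\theta$. Vertices that are never identified have slack $-1$.

If the only cycles of cost zero are sink loops, backward induction solves each $P_\theta$.

**The general case.** For $Z\subseteq R$, turn each $r\in R$ into a sink, with deadline $\delta(r)$ if $r\in Z$ and $-1$ otherwise. Let $s_Z$ be the slack in this reset-free game. The map
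$$\Phi(Z)=\{r\in R: s_Z(r^+)\ge0\}$$
is monotone. Its greatest fixed point $Z^*$ is found in at most $|R|+1$ iterations.

Use the positional strategy for $Z^*$ in the original game, starting from $(u,x)$ with $x\le s_{Z^*}(u)$. It meets all deadlines up to and including the first reset vertex $r$, and $r\in Z^*$. Since $s_{Z^*}(r^+)\ge0$, the same argument applies after the reset. If there are only finitely many resets, the final segment satisfies the parity condition. So the strategy wins, and $s\ge s_{Z^*}$.

Conversely, let $Z'=\{r\in R:s(r^+)\ge0\}$. A winning strategy visits no reset vertex outside $Z'$, so $s\le s_{Z'}$. This gives $Z'\subseteq\Phi(Z')$, hence $Z'\subseteq Z^*$ and $s\le s_{Z^*}$. ∎

## 4. Tracking all requests with one clock

Fix a subarena $H$, a bound $b$, and positive integers $\eta,\Delta$ with $\eta\mid\Delta$. Put
$$B=b+(\Delta-\eta)+(d-1)(\eta-1).\tag{1}$$
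For $\eta=\Delta=1$ we have $B=b$.

A *queue* is either empty or a list $q=(c_1,a_1)\cdots(c_m,a_m)$ such that

- $c_1<\dots<c_m$ are odd colors of the game;
- $B\ge a_1>\dots>a_m\ge0$ and $a_m<\Delta$;
- the $a_i$ are multiples of $\eta$ and are all congruent modulo $\Delta$.

When the clock is $x$, an entry $(c_i,a_i)$ stands for pending requests of color at most $c_i$ and age at most $a_i+x$.

Let $q$ be nonempty and let $c>c_m$ be an odd color. A *legal gap* is a multiple $g$ of $\eta$ with $0\le g\le B-a_1$. For such a gap, define $\mathrm{push}(q,c,g)$ as follows. Add $g$ to each $a_i$, and append the entry $(c,(a_m+g)\bmod\Delta)$. If the last two entries now carry the same number, delete the earlier of the two. The result is a queue.

The *queue game* is the following deadline game. For each vertex $v$ of $H$ and each queue $q$, it has two vertices:

- an *arrival vertex* $[v,q]$, at which the color of $v$ has not yet been processed;
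- a *state vertex* $(v,q)$, at which it has.

Both have deadline $B-a_1$, or $B$ if $q$ is empty. A state vertex has the owner and color of $v$. All other vertices belong to Player 0 and have color 0.

Each edge $(v,v')$ of $H$ gives an edge $(v,q)\to[v',q]$. Its cost is $w(v,v')$ if $q$ is nonempty, and 0 otherwise.

The moves from $[v,q]$ have cost 0 and depend on $c=\Omega(v)$.

1. If $c$ is even, delete the entries of color less than $c$, obtaining $q'$, and move to $(v,q')$. If $q'$ is empty, this move passes through a new reset vertex with deadline $B$.
2. If $c$ is odd and $q$ is empty, move to $(v,(c,0))$.
3. If $c$ is odd and $c\le c_m$, move to $(v,q)$.
4. If $c$ is odd and $c>c_m$, Player 0 chooses a legal gap $g$. She moves to $(v,\mathrm{push}(q,c,g))$ through a new reset vertex with deadline $g$.

The gap 0 is always legal, so there are no dead ends. Plays start at some $[v,\emptyset]$ with clock 0, and they project to plays of $H$. The clock is 0 at every arrival or state vertex with an empty queue.

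While the queue stays nonempty, its last color never decreases, and every push increases it. So **at most $d-1$ pushes occur during any period in which the queue stays nonempty**.

**Lemma 7.**

(a) Every play from $([v,\emptyset],0)$ that Player 0 wins projects to a play in $\mathrm{Dir}(B)$.

(b) If she wins $\mathrm{Dir}(b)$ in $H$ from $v$, then she wins the queue game from $([v,\emptyset],0)$.

*Proof.* At an arrival vertex, "pending" means pending before the color of $v$ is processed, and ages include the edge just taken.

(a) We claim the following invariant at arrival and state vertices, where $x$ is the clock:

> For every pending request of color $c$ and age $y$, some entry satisfies $c\le c_i$ and $y\le a_i+x$.

An edge of $H$ increases $y$ and $x$ equally. A request that survives rule 1 has color greater than $\Omega(v)$, so its entry also survives. A new request has age 0 and is covered by the last entry. In rule 4, the deadline of the reset vertex ensures $x\le g$, so adding $g$ to the entries compensates for the reset. If the push deletes an entry, the new entry has the same number and a larger color. This proves the invariant.

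The deadlines give $a_i+x\le a_1+x\le B$, so no age exceeds $B$.

If there are infinitely many resets, the queue is empty infinitely often, and by the invariant every request is answered. Otherwise the play satisfies the parity condition by the winning condition, and so does its projection.

(b) Player 0 follows her winning strategy for $\mathrm{Dir}(b)$ on the projection. In rule 4 she chooses $g=\eta\lceil x/\eta\rceil$, so that $x\le g\le x+\eta-1$.

Each entry is created by a request of the same color, and that request is pending as long as the entry exists. Let $y\le b$ be its age, and let $p$ count the pushes after the creation of the entry. We claim that
$$a_i+x\le y+(\Delta-\eta)+p(\eta-1).\tag{2}$$
At creation, $x=y=0$ and $a_i\le\Delta-\eta$. An edge of $H$ increases both sides equally. A push replaces $a_i+x$ by $a_i+g$, which is larger by at most $\eta-1$. This proves (2).

We have $p\le d-1$, even counting a push that is about to be made. So (1) and (2) show that her gaps are legal and that all deadlines are met. The projection satisfies the parity condition, so she wins. ∎

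Apply Lemma 6 to the queue game. Its positional strategy defines a controller on $H$ whose states are queues. At $v$ in state $q$, the controller moves as prescribed at $(v,q)$. On an edge $(v,v')$, it updates $q$ by following the strategy from $[v',q]$ to the next state vertex. Its initial state at $v$ is obtained in the same way from $[v,\emptyset]$. The controller does not store the clock.

By Lemma 7, this controller and the set $X=\{v:s([v,\emptyset])\ge0\}$ satisfy the hypotheses of Lemma 5.

## 5. Proof of Theorem 1

Given $b$ and $h$, choose
$$\eta=1+\Bigl\lfloor\frac{b}{2hd}\Bigr\rfloor,\qquad \Delta=\eta\Bigl(1+\Bigl\lfloor\frac{b}{2h\eta}\Bigr\rfloor\Bigr).$$
Since $\eta>b/(2hd)$, we have $\Delta/\eta\le d$. Moreover,
$$\Delta-\eta\le\frac b{2h}<\Delta,\qquad (d-1)(\eta-1)\le\frac b{2h}.$$
Therefore $B\le(1+1/h)b<(2h+2)\Delta$.

A queue of length $m\ge1$ is determined by three things: its colors; the value $a_m$, for which there are at most $d$ choices; and the $m-1$ distinct numbers $(a_i-a_m)/\Delta\in\{1,\dots,2h+1\}$ with $i<m$. By Vandermonde's identity, the number of queues is at most
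$$1+d\sum_{m\ge1}\binom dm\binom{2h+1}{m-1}=1+d\binom{d+2h+1}{d-1}=S(d,h).$$
The last binomial coefficient counts multisets of size $2h+2$ over $d$ elements, so it is at most $d^{2h+2}$.

There are at most $(2h+2)d$ legal gaps. The queue game therefore has size polynomial in $L$ and $S(d,h)$. A cycle of it that avoids the reset vertices has only nonempty queues, so it projects to a closed walk of the same cost. Hence Lemma 6 needs no oracle if the original game has no cycle of cost zero.

Lemma 5 now gives a test for each $b$, within the claimed time. The test either *rejects*, in which case $\mathrm{val}>b$, or *accepts* and returns a strategy of cost at most $(1+1/h)b$ with at most $S(d,h)$ states.

If $\mathrm{val}$ is finite, then $\mathrm{val}\le nW$ [11, Corollary 7.2]. So if the test rejects $nW$, then $\mathrm{val}=\infty$ and any positional strategy will do.

Otherwise regard $-1$ as rejected, and bisect between a rejected lower endpoint and an accepted upper endpoint. After $O(\log(nW+2))$ tests we find $b$ such that $b-1$ is rejected and $b$ is accepted. Then $b\le\mathrm{val}\le(1+1/h)b$. Return the strategy for $b$ and the number $(1+1/h)b$. ∎

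## 6. Proof of Theorem 2

### 6.1 Memory

Assume $b=\mathrm{val}<\infty$ and take $\eta=\Delta=1$, so that $B=b$. By Lemma 5, it suffices to count the queues reachable under the positional strategy of the queue game. Under that strategy, **the gap declared in a push is determined by the current vertex and queue**.

Every reachable nonempty queue arises from a queue $(c,0)$ by pushes and by deletions at the front under rule 1. It is therefore determined by:

- the color $c$;
- the vertices $v_1,\dots,v_p$ at which the pushes occurred, whose colors are odd, increasing and greater than $c$;
- the numbers $e_1,\dots,e_p$ of entries deleted by rule 1 after each push and before the next.

Since $\sum_j e_j\le p$, there are at most $\binom{2p}p\le4^p$ choices for the $e_j$.

Let $n_j\ge1$ be the number of vertices with the $j$-th smallest odd color that occurs in the game. The number of reachable queues is at most
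$$1+\sum_i\prod_{j>i}(1+4n_j)\;\le\;1+\frac54\prod_{j\ge2}(1+4n_j)\;\le\;2\Bigl(1+\frac{4n}{d-1}\Bigr)^{d-1}.$$
The first inequality holds because consecutive summands decrease by a factor of at least 5. The second follows from the inequality of arithmetic and geometric means. This proves (a).

### 6.2 A recursive algorithm

We may assume $d\le n$. By the remark after Lemma 5, it suffices to compute the winning region of $\mathrm{Dir}(b)$ in a subarena $H$.

Let $Z$ be a set of vertices. Let $q=(c_1,a_1)\cdots(c_m,a_m)$ be a nonempty list with increasing odd colors and $b\ge a_1\ge\dots\ge a_m\ge0$.

The game $\mathrm{Round}_Z(v,q)$ starts at $v$, whose color counts as already processed, with pending requests of colors $c_i$ and ages $a_i$. It stops as soon as no request is pending. Player 0 wins if no age exceeds $b$ and the play either stops in $Z$, or is infinite and satisfies the parity condition. Decreasing the initial ages can only help her.

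Let $\Psi(Z)$ consist of

- the vertices of even color from which she can force the next vertex into $Z$, and
- the vertices $v$ of odd color for which she wins $\mathrm{Round}_Z(v,(\Omega(v),0))$.

The winning region $X$ of $\mathrm{Dir}(b)$ is the greatest fixed point of the monotone map $\Psi$. Indeed, by suffix closure a winning strategy never leaves $X$, so $X\subseteq\Psi(X)$. Conversely, if $Z\subseteq\Psi(Z)$, she can concatenate the corresponding strategies from any vertex of $Z$. No age then exceeds $b$. Either every round stops, so that every request is answered, or the last round is infinite and satisfies the parity condition. Hence $Z\subseteq X$.

It remains to give a procedure $\mathrm{Solve}_Z(q)$ that decides $\mathrm{Round}_Z(v,q)$ for all $v$.

While the request $c_m$ is pending, new requests of color at most $c_m$ can be ignored. They are no older than it and are answered no later.

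Build a reset-free deadline game with vertices $(v,i)$ and $[v,i]$ for $1\le i\le m$. The index $i$ marks the first entry of $q$ that is still pending. The vertex $(v,i)$ has the owner and color of $v$, and $[v,i]$ has color 0. Both have deadline $b-a_i$, except as specified below. Each edge $(v,v')$ gives an edge $(v,i)\to[v',i]$ of cost $w(v,v')$. At $[v,i]$ there are three cases.

- If $\Omega(v)\le c_m$, add an edge of cost 0 to $(v,i')$, where $i'$ marks the first entry still pending after $v$ is processed.
- If $\Omega(v)>c_m$ is even, make $[v,i]$ a sink. Its deadline is $b-a_i$ if $v\in Z$, and $-1$ otherwise.
- If $\Omega(v)>c_m$ is odd, make $[v,i]$ a sink. Its deadline is the largest $g\in\{0,\dots,b-a_i\}$ for which Player 0 wins
$$\mathrm{Round}_Z\bigl(v,\ (c_i,a_i+g)\cdots(c_m,a_m+g)(\Omega(v),0)\bigr),$$
or $-1$ if there is no such $g$.

In the last case, the winning values of $g$ form an initial interval. Binary search therefore finds the deadline with $O(\log(b+2))$ recursive calls.

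This deadline game simulates the round until the first color greater than $c_m$. Its sinks accept exactly the clock values with which Player 0 wins from that point. So she wins $\mathrm{Round}_Z(v,q)$ if and only if $s((v,1))\ge0$. We decide this by Lemma 6, with Zielonka's algorithm as the oracle.

Every recursive call increases the last color of the list, so the recursion has depth at most $d$. Each call makes $O(nd\log(b+2))$ further calls and uses polynomial space of its own. The whole algorithm uses polynomial space and time
$$(n\log(b+2))^{O(d)}L^{O(1)}.\tag{3}$$

### 6.3 Shrinking the numbers

We use the following theorem of Frank and Tardos [7]. Given $x\in\mathbb Z^r$ and a positive integer $K$ in binary, one can compute in polynomial time a vector $x'\in\mathbb Z^r$ with $\|x'\|_\infty\le2^{4r^3}K^{r(r+2)}$ such that
$$\operatorname{sign}\langle x,z\rangle=\operatorname{sign}\langle x',z\rangle\quad\text{for all }z\in\mathbb Z^r\text{ with }\|z\|_1<K.$$

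Let $S\le2e^{4n}$ be the integer part of the bound in (a). Apply the theorem to $x=(w,b)$ with $K=nS+3$, obtaining $(w',b')$. The new numbers are nonnegative and have $n^{O(1)}$ bits. The functions $w$ and $w'$ vanish on the same edges.

We claim that a strategy with at most $S$ states has $w$-cost at most $b$ if and only if it has $w'$-cost at most $b'$.

Consider the graph of vertex–state pairs reachable under the strategy. It has at most $nS$ nodes. A *response walk* is a walk in this graph from a request to its answer that stays in one strongly connected component. Every response walk can be repeated infinitely often in a play, and every play eventually stays in one component. So the strategy has cost at most $b$ exactly when all its plays satisfy the parity condition and all response walks cost at most $b$.

A closed subwalk in the interior of a response walk can be deleted or repeated. If some such subwalk has positive cost, the strategy fails the bound under both cost functions. Otherwise it suffices to check response walks with no repeated interior node. These have at most $nS+1$ edges. Comparing the cost of such a walk with the threshold is a sign test with $\|z\|_1\le nS+2$, and its outcome is preserved. This proves the claim.

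Part (a) applies to both cost functions, so the two threshold instances are equivalent. After renumbering the colors, preserving order and parity, the new instance has length $n^{O(1)}$. Applying (3) to it proves (b). ∎

## 7. Proof of Theorem 3

The upper bounds follow from Theorems 1 and 2(a). For (b), use the standard estimate
$$\log\binom{x+y}{x}=\Theta\bigl(x\log(2y/x)\bigr)\qquad(1\le x\le y).\tag{4}$$
It shows that $\log S(d,h)=O\bigl(\log\binom{d+h}d\bigr)$, and that the logarithm of the bound in Theorem 2(a) is $O\bigl(\log\binom{d+n}d\bigr)$.

In the lower bounds, all costs are 1 and all unspecified colors are 0. Gadgets have a source and a target. We concatenate them by identifying each target with the next source, which belongs to the owner of the next gadget.

**Lemma 8.** Suppose a game proceeds in rounds. In each round, Player 1 chooses one of $P$ paths from $v_I$ to a fixed vertex, and Player 0 then chooses a path back to $v_I$. Suppose all requests are answered within their round, and call a pair of paths *good* if all its response costs are at most $b$.

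Assume that every path of Player 1 is in some good pair, and every path of Player 0 is in at most one. Then, for every $h>b$, a strategy of cost at most $(1+1/h)\,\mathrm{val}$ has at least $P$ states.

*Proof.* Clearly $\mathrm{val}\le b$. Such a strategy has cost less than $b+1$, hence at most $b$.

Suppose it has fewer than $P$ states. From any memory state at the start of a round, two paths of Player 1 lead to the same memory state, and so receive the same reply. One of the two resulting pairs is not good. Player 1 can thus force a response cost above $b$ in every round, a contradiction. ∎

### 7.1 The exponent $d-1$

A *delay gadget* is given by a color $c$ and a finite set of pairs $(x,y)$ of positive integers. Let $X$ and $Y$ be the largest first and second entries. The gadget has two paths, $u_0\to\dots\to u_{X-1}$ and $u'_{Y-1}\to\dots\to u'_0$. Its source is $u_0$ and its target is $u'_0$. For each pair $(x,y)$ there is a vertex $z$ of color $c$ with edges $u_{x-1}\to z\to u'_{y-1}$.

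The owner of the gadget thus selects a pair $(x,y)$, visits color $c$ after $x$ steps, and reaches the target $y$ steps later.

Fix $K\ge1$, and put $T=d^2\,d!\,K$ and $D=dT+1$. Concatenate the following $2d$ delay gadgets into a cycle, with $v_I$ as the first source.

- First come gadgets $j=1,\dots,d$ of Player 1. Gadget $j$ has color $2j-1$ and pairs
$$(D-jp_j,\ D+(j-1)p_j).$$
Here $p_1=0$, and for $j\ge2$ the number $p_j$ ranges over $\{d!,\,2\,d!,\dots,K\,d!\}$.
- Then come gadgets $j=1,\dots,d$ of Player 0. Gadget $j$ has color $2j$ and pairs
$$(D+(d-j)r_j,\ D-(d-j+1)r_j).$$
Here $r_d=0$, and for $j<d$ the number $r_j$ ranges over the integers in $[-T,T]$.

All entries lie in $[1,2D]$, so the game has $O_d(K)$ vertices. Traversing the gadgets takes $2D-p_j$ and $2D-r_j$ steps, respectively. The request $2i-1$ is answered by the color $2i$, and its response cost is
$$2dD+\Bigl((i-1)p_i-\sum_{j>i}p_j\Bigr)+\Bigl((d-i)r_i-\sum_{j<i}r_j\Bigr).$$

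Put $b=2dD$, and define vectors in $\mathbb Z^d$ by
$$\alpha_j=(\underbrace{-1,\dots,-1}_{j-1},\,j-1,\,0,\dots,0),\qquad \beta_j=(0,\dots,0,\,d-j,\,\underbrace{-1,\dots,-1}_{d-j}).$$
The vector of response costs is $(b,\dots,b)+a+a'$, where
$$a=\sum_{j\ge2}p_j\alpha_j,\qquad a'=\sum_{j<d}r_j\beta_j.$$
Both $a$ and $a'$ have coordinate sum zero. Hence **a pair of paths is good exactly when $a'=-a$**.

The vectors $\alpha_2,\dots,\alpha_d$ are linearly independent. So the $K^{d-1}$ paths of Player 1 give distinct vectors $a$, and each reply is in at most one good pair.

The vectors $\beta_1,\dots,\beta_{d-1}$ form an orthogonal basis of the hyperplane of coordinate sum zero. Thus $a'=-a$ holds for
$$r_j=-\langle a,\beta_j\rangle/\|\beta_j\|_2^2.$$
This is an integer, because $\|\beta_j\|_2^2=(d-j)(d-j+1)$ divides $d!$, which divides every coordinate of $a$. Also $|r_j|\le\|a\|_2\le T$. So every path of Player 1 has a good reply.

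Choose $C_d$ such that, for all $K$, the game has at most $C_dK$ vertices and $b<C_dK$. For $\mu\ge C_d$, take $K=\lfloor\mu/C_d\rfloor$. Lemma 8 gives $M(n,d,h)\ge K^{d-1}$. For $\mu<C_d$ the lower bound is trivial. This proves (a).

### 7.2 Bounds uniform in $d$

Fix $k\ge1$ and $N\ge2$. For $1\le i\le k$, the gadget $Q_i$ consists of $N$ internally disjoint paths of $\ell$ edges from its source to its target. Path $x\in\{1,\dots,N\}$ carries two requests. We use two encodings, with positions counted from the source.

| Encoding | $\ell$ | First request | Second request |
|---|---|---|---|
| time | $2N+1$ | position $x$, color $4i-3$ | position $2N+1-x$, color $4i-1$ |
| color | $3$ | position 1, color $4N(i-1)+2x-1$ | position 2, color $4Ni-2x+1$ |

The time encoding uses $2k$ odd colors, and the color encoding uses $2kN$. Let $A_i$ be a copy of $Q_i$ in which every odd color is increased by one.

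**Lemma 9.** Suppose a walk traverses $Q_1,\dots,Q_k$ with choices $x_1,\dots,x_k$, then $t$ edges through vertices of color 0, and then $A_1,\dots,A_k$ with choices $y_1,\dots,y_k$. Suppose it then visits a vertex whose even color exceeds all other colors. Put $b=k\ell+t$. In either encoding, all response costs are at most $b$ if and only if $x_i=y_i$ for all $i$.

*Proof.* Number the requests $1,\dots,2k$, and number the nonzero colors visited in $A_1,\dots,A_k$ likewise. Call the latter *replies*. Measure the offset of a request from the start of $Q_1$, and that of a reply from the start of $A_1$. A reply at offset $o'$ occurs $b+o'-o$ steps after a request at offset $o$.

Consider the $j$-th request. Whatever the choices, replies with smaller numbers have colors too small to answer it. Replies with larger numbers, and the final vertex, have larger offsets and come too late. So the request is answered within $b$ steps exactly when the $j$-th reply has a larger color and no larger offset.

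In both encodings, the two requests of $Q_i$ therefore impose the two conditions $y_i\le x_i$ and $y_i\ge x_i$. ∎

Take $t=0$, give the $Q_i$ to Player 1 and the $A_i$ to Player 0, and join the final vertex to the source $v_I$ of $Q_1$. The game has $2kN(\ell-1)+2k+2\le2kN\ell$ vertices. By Lemmas 8 and 9, it requires $N^k$ states whenever $h>k\ell$. Now let $\mu\ge24$.

**Case $d\le\mu$.** Use the time encoding with $k=\max\{1,\lfloor d/24\rfloor\}$ and $N=\lfloor\sqrt{\mu/(6k)}\rfloor\ge2$. There are $2k\le d$ odd colors and at most $6kN^2\le\mu$ vertices, and $k\ell<\mu$. Hence
$$\log M\ge k\log N=\Omega\bigl(d\log(2\mu/d)\bigr).$$

**Case $d>\mu$.** Use the color encoding with $k=\lfloor\mu/12\rfloor$ and $N=\lfloor d/(6k)\rfloor\ge2$. There are $2kN\le d$ odd colors and at most $6kN\le d\le n$ vertices, and $k\ell=3k<\mu$. Hence
$$\log M\ge k\log N=\Omega\bigl(\mu\log(2d/\mu)\bigr).$$

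By (4), this proves (b). ∎

## 8. Proof of Theorem 4

Deciding whether a graph $\Gamma$ satisfies a first-order sentence $\varphi$, parameterized by $|\varphi|$, is AW[∗]-complete. This is due to Downey, Fellows and Taylor; see [6, Chapter 8].

Let $\Gamma$ have vertex set $\{1,\dots,N\}$ with $N\ge2$. In time depending only on $\varphi$, put the sentence in prenex form with variables $x_1,\dots,x_k$ and a matrix in conjunctive normal form. Each literal mentions at most two variables. We may assume that each clause is satisfied by some assignment in $\Gamma$, since otherwise the sentence is false.

Build a finitary game whose rounds proceed as follows.

1. The play traverses $Q_1,\dots,Q_k$, which selects values for the variables. Player 0 owns $Q_i$ if $x_i$ is existential, and Player 1 owns it otherwise.
2. In one move, Player 1 chooses a clause.
3. In one move, Player 0 chooses a literal of that clause and values for its variables that make it true. This amounts to at most two claims of the form "$x_i=y$".
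4. In one move, Player 1 chooses one of these claims. The move enters a separate copy of $A_1,\dots,A_k$, owned by Player 0, in which $A_i$ keeps only path $y$.
5. The play visits a vertex with a largest even color and returns to the source $v_I$ of $Q_1$.

The game can be built in time $g(|\varphi|)N^{O(1)}$ for a computable function $g$. Put $b=k\ell+3$. By Lemma 9, Player 0 can finish a round with all response costs at most $b$ exactly when the selected claim is true.

If $\Gamma\models\varphi$, she can force a satisfying assignment and make only true claims, so $\mathrm{val}\le b$. Otherwise Player 1 can, in every round, force an assignment that falsifies some clause and choose that clause. One of her claims is then false, and he selects it. So $\mathrm{val}\ge b+1$.

The time encoding has $d=2k$ odd colors, and the color encoding has $b=3k+3$. This proves both hardness statements.

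Finally, use the color encoding with $h=b+1$. A number between $\mathrm{val}$ and $(1+1/h)\,\mathrm{val}$ is less than $b+1$ exactly when $\Gamma\models\varphi$. Computing such a number in time $f(h)L^{O(1)}$ would therefore give FPT = AW[∗]. ∎
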